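# DECENTRALIZED STABILIZATION OF GENERAL TRAFFIC NETWORKS WITH FINITE STORAGE UP TO FULL CAPACITY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that one local junction rule attains the whole capacity region of a discrete-time traffic network with arbitrary topology, finite storage, first-in-first-out blocking, constant turning rates and uncertain fundamental diagrams. Each junction counts the vehicles that have left its approaches, starting from suitable initial values, and shares its capacity in proportion to these counts. The rule uses no communication, no clock and no knowledge of the demand. From every state without a completely full cycle, and for every demand with a long-run mean, the throughput converges to a maximal feasible vector. In particular, the rule serves every demand that any controller can serve. Strictly inside the capacity region, the mean entry queues obey an asymptotic bound that does not depend on the size or the storage of the network, and under constant demand the uncongested equilibrium is robustly exponentially stable. No controller can recover from the excluded states.

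## 1. Introduction

A road can store only finitely many vehicles. When it fills, it blocks the roads that feed it, including the vehicles bound for other destinations. In a network with cycles this spillback can end in gridlock. A basic question of traffic control is whether local feedback can prevent these losses and deliver the full capacity of a network without knowing the demand.

Kontorinaki, Karafyllis and Papageorgiou [1], extending their work on freeways [2], stabilize the Uncongested Equilibrium Point (UEP) of an uncertain acyclic network by controlling its inflows. Their feedback uses the whole state and the target equilibrium, and vehicles that are refused entry are discarded. They also show that a completely full cycle can never be cleared. For the uncontrolled Cell Transmission Model (CTM) [3], global convergence is known for polytrees [4] and for monotone junction models [5]. For networks with cycles and first-in-first-out (FIFO) junctions, inner estimates of the region of attraction are given in [6]. A recent computer-assisted claim [7, Section 10.40.1] reports that even an acyclic FIFO network may fail to return to free flow below capacity. With controlled merges and known demand, optimal control can be computed centrally [8].

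Decentralized controllers that need no demand information come from queueing theory. Max-pressure control [9]–[11] and generalized proportional allocation [12] attain the capacity region when storage is unlimited. The recent survey [13] describes this assumption as fundamental to the max-pressure stability proof; see also [14]. With finite storage, capacity-aware pressures are proved to be work-conserving [15], while the throughput guarantees of [16]–[18] require buffers that grow as the demand approaches capacity. The finite-buffer results of [19], [20] allow traffic to be rerouted around a full link. A drift analysis of position-weighted pressures in a continuum model is given in [21]. To our knowledge, no decentralized rule without demand information has been proved to attain the full capacity region from all recoverable states under fixed storage and FIFO blocking.

This paper gives such a rule for the model of [1], extended by cycles, entry queues and signal constraints. We call it the *counting rule*. Theorem 3.2 shows that it gives maximal throughput for every demand, feasible or not. Theorem 3.3 gives bounded mean queues and exponential stability of the UEP strictly inside the capacity region. Theorem 3.4 treats a version with bounded counters, which gives up an arbitrarily small fraction of capacity. Unlike the feedback of [1], the rule acts on the priorities at merges and intersections. An example shows that inflow control alone cannot suffice.

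Several ingredients are classical. Green times proportional to flows go back to Webster [22], and service guarantees proportional to known rates to Parekh and Gallager [23]. The priority merge, and its role in gridlock on a ring road, are due to Daganzo [3], [24]. Weighted $\ell^1$ Lyapunov functions are standard for flow networks (see [5]). The new steps are the use of realized cumulative counts as weights, and a minimum principle that preserves the resulting service guarantee under spillback.

Section 2 describes the model and the rule. Section 3 states the results, which are proved in Section 4. Section 5 treats a ring road and Section 6 discusses limitations. The technical lemmas are proved in the Appendix.

**Definitions and Notation.**

* Vector inequalities are componentwise, $\mathbf 1$ is a vector of ones, $P'$ is the transpose of $P$, and $|x|$ is the Euclidean norm. We write $x^+$ for the value of $x$ at the next time step.
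* The graph of a non-negative matrix $P$ has an arc $i\to j$ when $p_{i,j}>0$. We then call $j$ a successor of $i$. A set of indices is *closed* if it contains the successors of all its elements.
* A vector indexed by a subset of $\{1,\dots,n\}$ is regarded as an element of $\mathbb R^n$ by adding zeros.
* An element $u$ of a set $U\subseteq\mathbb R^n$ is *maximal* if no other $\tilde u\in U$ satisfies $\tilde u\ge u$.

**Definition 1.1:** *A point $x^*$ is Robustly Exponentially Stable (RES) on a set $X$ if there is $\sigma>0$ and, for every compact $K\subseteq X$, a constant $M$ such that every closed-loop trajectory with $x(0)\in K$ satisfies $|x(t)-x^*|\le Me^{-\sigma t}|x(0)-x^*|$ for all $t\ge0$, whatever the values of the uncertain quantities.*

Since entry queues may be arbitrarily long and outflows are bounded, $M$ must be allowed to depend on $K$.

## 2. Networks with Finite Storage and the Counting Rule

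The network has $n$ cells, divided into a set $\mathcal E$ of entry queues and a set $\mathcal R$ of road cells. The content of an entry queue is $x_k\in[0,\infty)$, and that of a road cell is $x_j\in[0,a_j]$. Let $S$ be the resulting state space.

A constant fraction $p_{i,j}\ge0$ of the outflow $y_i$ of cell $i$ enters cell $j$, and the rest leaves the network. We have $\sum_jp_{i,j}\le1$, $p_{i,i}=0$, and $p_{i,k}=0$ for $k\in\mathcal E$. With arrivals $v(t)\in\mathbb R_+^{\mathcal E}$, the dynamics are

$$x^+=x+v+P'y-y. \tag{2.1}$$

The flows must satisfy

$$0\le y_i\le f_i(d,x_i)\ \ (i=1,\dots,n),\qquad (P'y)_j\le g_j(d,x)\ \ (j\in\mathcal R),\qquad By\le\mathbf 1. \tag{2.2}$$

Here $d(t)\in D$ is an arbitrary disturbance. The demand functions satisfy $0\le f_i(d,z)\le z$, and the supply functions satisfy $0\le g_j(d,x)\le a_j-x_j$. Thus $S$ is invariant. Blocking is FIFO, because one full successor stops the whole outflow of a cell.

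The non-negative matrix $B=(b_{r,i})$ describes the capacity constraints. Its rows include $y_i/c_i\le1$ for every cell $i$, where $c_i>0$ is the flow capacity. Further rows may describe conflicts, such as the sharing of green time within a step. For entry queues, $f_k(d,z)=\min(z,c_k)$.

We make three assumptions.

**(H1)** *The spectral radius of $P$ is less than one, and every road cell can be reached from an entry queue.*

**(H2)** *For each $j\in\mathcal R$ there is $\delta_j\in(0,a_j)$ such that, for all $d\in D$, both $f_j(d,z)$ and $z-f_j(d,z)$ are non-decreasing on $[0,\delta_j]$, and $f_j(d,\delta_j)\ge c_j$.*

**(H3)** *There are constants $0<\gamma\le\Gamma<1$, $\beta\in(0,1]$ and functions $\varphi_j:[0,a_j]\to[0,c_j]$, $j\in\mathcal R$, such that $\varphi_j=c_j$ on $[0,\delta_j]$, $\varphi_j(a_j)=0$, $\varphi_j(x_j)\le g_j(d,x)$ for all $(d,x)$, and*

$$\gamma(\tilde z-z)\le\varphi_j(z)-\varphi_j(\tilde z)\le\Gamma(\tilde z-z)\quad\text{for }\delta_j\le z\le\tilde z\le a_j, \tag{2.3}$$

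$$f_j(d,z)\ge\varphi_j(z)+\beta\,(c_j-\varphi_j(z))\quad\text{for }z\in[\delta_j,a_j],\ d\in D. \tag{2.4}$$

The controller will limit the inflow of cell $j$ to $\varphi_j(x_j)$.

**Remark 1:** Omit the index $j$ and suppose that the normalized wave speed $w=c/(a-\delta)$ is less than one. For the CTM with a triangular fundamental diagram, (H3) holds with $\varphi=g$ and $\beta=1$. Capacity drop is also allowed. Suppose that $g\ge\min(c,w(a-z))$ and that $f(d,z)\ge\max(f^{\min},\,c-\Gamma_0(z-\delta))$ for $z\ge\delta$, where $f^{\min}>0$ and $0\le\Gamma_0<1$. Choose $\Gamma\in(\max(\Gamma_0,w),1)$ and $\gamma=\min\big(w,f^{\min}/(2(a-\delta))\big)$. Then (H3) holds with

$$\varphi(z)=\max\big(c-\Gamma(z-\delta),\ \gamma(a-z)\big)\ \text{ on }[\delta,a],\qquad \beta=\min\Big(1-\frac{\Gamma_0}{\Gamma},\ \frac{f^{\min}}{2c}\Big).$$

The overcritical demand functions in the example of [1] are of this type. A downward jump of $f$ at the critical density, which [1] also permits, is covered only after lowering $c$ and $\delta$. All statements then refer to the lowered capacity.

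By (H1), the matrix $G=(I-P')^{-1}$ is non-negative, and $G_{i,k}>0$ exactly when $i=k$ or $i$ can be reached from $k$. The *capacity region* is

$$\mathcal C=\{u\in\mathbb R_+^{\mathcal E}:\ BGu\le\mathbf 1\}.$$

It does not involve the storage capacities.

We measure the distance from gridlock by

$$\Delta(x)=\min\Big(1,\ \min_{Z}\ \max_{j\in Z}\,(a_j-x_j)\Big),$$

where $Z$ ranges over the directed cycles of the network. Set $X=\{x\in S:\Delta(x)>0\}$. Thus $X$ consists of the states in which no cycle is completely full, and $X=S$ for acyclic networks.

**The counting rule.** Choose $N^0\in\mathbb R^n$ with positive entries such that

$$N^0_j-(P'N^0)_j\ \ge\ a_j+2c_j/\gamma\qquad\text{for all }j\in\mathcal R. \tag{2.5}$$

Each cell has a counter at its downstream end:

$$N^+=N+y,\qquad N(0)=N^0. \tag{2.6}$$

Define

$$\kappa_i=\min\left(\min_{r:\,b_{r,i}>0}\frac1{(BN)_r},\ \min_{j:\,p_{i,j}>0}\frac{\varphi_j(x_j)}{(P'N)_j}\right). \tag{2.7}$$

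If every constraint were divided in proportion to the counters, cell $i$ would be allowed the flow $\kappa_iN_i$. Write $f_i=f_i(d,x_i)$ and $f=(f_1,\dots,f_n)'$. The flows obey the counting rule if

$$\min(f_i,\kappa_iN_i)\le y_i\le f_i\ \ (i=1,\dots,n),\qquad (P'y)_j\le\varphi_j(x_j)\ \ (j\in\mathcal R),\qquad By\le\mathbf 1, \tag{2.8}$$

and if $y=f$ whenever $f$ itself satisfies the last two constraints in (2.8). Such flows satisfy (2.2). Capacity beyond the guaranteed shares may otherwise be assigned arbitrarily or left unused, and we treat this choice as part of the uncertainty.

**Remark 2:** The rule has a simple implementation. Start from $y=0$ and raise each $y_i$ at speed $N_i$. Freeze $y_i$ when it reaches $f_i$, or when a constraint containing it becomes tight. At stage $s$ of this procedure $y\le sN$, so no constraint containing $y_i$ is tight before stage $\kappa_i$. If $f$ is feasible, no such constraint is tight while $y_i<f_i$. Hence the outcome obeys the rule. At a two-way merge it is the priority merge of [3], with priorities proportional to $p_{i,j}N_i$.

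In a road network, all cells feeding a given cell end at the same junction, and each row of $B$ concerns one junction. The procedure therefore runs separately at each junction. It uses the local turning rates, the demands and counters of the incoming cells, and the contents of the outgoing cells. A junction with one incoming cell needs no counter.

**Remark 3:** The vector $N^0$ is computed once and does not depend on the demand. One may take $N^0=(I-\bar P')^{-1}q$, where $q_k=1$ on $\mathcal E$, $q_j=a_j+2c_j/\gamma$ on $\mathcal R$, and $\bar P\ge P$ is any matrix with spectral radius less than one. For acyclic networks, the adjacency matrix is a valid choice of $\bar P$.

## 3. Main Results

Assumptions (H1)–(H3) hold throughout. Let $A_k(t)=\sum_{s<t}v_k(s)$. The arrivals *have mean* $v^*$ if $A_k(t)/t\to v_k^*$ for all $k\in\mathcal E$. The *throughput* is the vector with components

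$$u_k=\lim_{t\to\infty}\frac1t\sum_{s<t}y_k(s),\qquad k\in\mathcal E, \tag{3.1}$$

when these limits exist. We first record what no controller can do. Part (a) is the obstruction found in [1, Proposition 3.1].

**Proposition 3.1:** *Consider (2.1) with any flows satisfying (2.2).*

*(a) If $x(0)\notin X$, the cells of some cycle remain full and have zero outflow at all times.*

*(b) If the arrivals have mean $v^*$, every limit point of the averages in (3.1) belongs to $\{u\in\mathcal C:u\le v^*\}$.*

The next theorem shows that these are the only obstructions.

**Theorem 3.2:** *Consider (2.1) under the counting rule. Let $x(0)\in X$ and let the arrivals have any mean $v^*\ge0$. Then the throughput $u$ exists and is a maximal element of $\{u\in\mathcal C:u\le v^*\}$. In particular, $u=v^*$ whenever $v^*\in\mathcal C$. Moreover, $u_k>0$ whenever $v_k^*>0$, and $\liminf_{t\to\infty}\varphi_j(x_j(t))\ge(Gu)_j$ for all $j\in\mathcal R$.*

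Thus, even in overload, an entry falls short of its demand only if its traffic passes through a constraint that is used at full capacity.

Now let $v^*$ be *positive*, meaning that $v_k^*>0$ for all $k\in\mathcal E$. All nominal flows $y^*=Gv^*$ are then positive by (H1). For $\mu>1$, consider the service guarantee

$$y_i\ge\min(f_i,\mu y_i^*)\ \ (i=1,\dots,n),\qquad \varphi_j(x_j)\ge\mu y_j^*\ \ (j\in\mathcal R). \tag{3.2}$$

We call $x^*$ a UEP for $v^*$ if $x_k^*=v_k^*$ on $\mathcal E$, $x_j^*\in(0,\delta_j)$ on $\mathcal R$, and there is $L\in(0,1]$ such that

$$f_j(d,x_j^*)=y_j^*,\qquad |f_j(d,z)-y_j^*|\ge L|z-x_j^*|\qquad(j\in\mathcal R,\ d\in D,\ z\in[0,\delta_j]). \tag{3.3}$$

As in [1], this requires that the disturbance does not move the equilibrium. It is needed only for the statements on exponential stability.

**Theorem 3.3:** *Consider (2.1) under the counting rule. Let $v^*$ be positive, with $\theta v^*\in\mathcal C$ for some $\theta>1$.*

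*(a) Let $x(0)\in X$, let the arrivals have mean $v^*$, and let $\mu\in(1,\theta)$. For all sufficiently large $t$, (3.2) holds and $x_k(t)\le z_k(t)$ for all $k\in\mathcal E$, where $z_k$ is the queue at an isolated server:*

$$z_k^+=\max(0,z_k-\mu v_k^*)+v_k,\qquad z_k(0)=0. \tag{3.4}$$

*(b) Let $x(0)\in X$ and let $v(0),v(1),\dots$ be bounded, independent, identically distributed random vectors with expectation $v^*$. Then $\sup_t\mathbb E|x(t)|<\infty$ and*

$$\limsup_{t\to\infty}\mathbb E\,x_k(t)\le v_k^*+\frac{\operatorname{Var}v_k(0)}{2(\theta-1)v_k^*}\qquad\text{for all }k\in\mathcal E. \tag{3.5}$$

*(c) If $v(t)\equiv v^*$ and $x^*$ is a UEP for $v^*$, then $x^*$ is RES on $X$.*

Part (b) gives the property called maximum stability in [10], [13], here with spillback. The network enters (3.5) only through its reserve factor $\theta$. By Proposition 3.1(a), the set $X$ in part (c) cannot be enlarged.

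The counters (2.6) grow without bound, so the shares adapt more and more slowly. This can be avoided at a small cost in capacity. For constant demand $v^*$, the *rule with forgetting* has parameters $\lambda\in(0,1)$ and $\theta>1$. It replaces (2.6) by

$$N^+=(1-\lambda)N+\lambda N^0+y, \tag{3.6}$$

and it meters each entry at $\theta$ times its own arrival rate, so that $f_k=\min(x_k,c_k,\theta v_k^*)$ in (2.8). Equation (2.6) is the case $\lambda=0$ of (3.6).

For $j\in\mathcal R$, put $\pi_j=N_j-(P'N)_j$ and $\pi_j^0=N_j^0-(P'N^0)_j$. Define

$$\mathcal A=\{(x,N):\ x\in S,\ N\ge N^0,\ \ \pi_j^0\le\pi_j+x_j\le\pi_j^0+a_j\text{ for all }j\in\mathcal R\}.$$

For $\lambda>0$, let $\mathcal A_\lambda$ be the subset on which $N_k\le N_k^0+c_k/\lambda$ for all $k\in\mathcal E$. Both sets contain $S\times\{N^0\}$.

**Theorem 3.4:** *For every $\theta>1$ there is $\lambda_0\in(0,1)$, independent of the demand, with the following property. Let $\lambda\in(0,\lambda_0]$, and let $v(t)\equiv v^*$ be positive with $\theta^4v^*\in\mathcal C$. There is a constant $M$ such that, under the rule with forgetting, every trajectory starting in $\mathcal A_\lambda$ with $x(0)\in X$ satisfies (3.2) with $\mu=\sqrt\theta$ for all*

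$$t\ge M\big(1+\ln(1/\Delta(x(0)))\big).$$

*If $x^*$ is a UEP for $v^*$, it is RES on $X$, uniformly over these initial counters.*

By the next lemma, $\mathcal A_\lambda$ is invariant under all physically possible flows. Theorem 3.4 therefore applies afresh after a change of demand, or after an incident that does not fill a cycle completely.

The proofs rest on two properties of the counters. Conservation of vehicles keeps them in balance along the network, although the junctions never exchange them. They also cannot outgrow the cumulative demand, so a demand with reserve capacity leaves room to offer every cell more than its past average flow. The main work is to show that spillback does not cancel this offer.

**Lemma 3.5:** *For $\lambda\in[0,1)$, the set $\mathcal A$ is invariant under (2.1), (3.6), for any arrivals and any flows satisfying (2.2). So is $\mathcal A_\lambda$ if $\lambda>0$. There is a constant vector $\bar N$, independent of $\lambda$, such that on $\mathcal A$*

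$$\pi_j\ge2c_j/\gamma\ \ (j\in\mathcal R),\qquad GN_{\mathcal E}\le N\le GN_{\mathcal E}+\bar N, \tag{3.7}$$

*where $N_{\mathcal E}=(N_k)_{k\in\mathcal E}$.*

**Lemma 3.6:** *For every $\Omega>0$ there is $C>0$ such that, under either rule, the bounds $N^0\le N(t)\le\Omega\mathbf 1$ for $t\le n$ imply*

$$\varphi_j(x_j(t))\ge C(1-\Gamma)^t\Delta(x(0))\qquad\text{for all }j\in\mathcal R,\ t\ge n.$$

**Lemma 3.7:** *Let $j\in\mathcal R$, $0\le m\le\varphi_j(x_j)$ and $e\ge0$. If the flows satisfy (2.2), $(P'y)_j\le\varphi_j(x_j)$ and $y_j\ge\min(f_j,m+e)$, then*

$$\varphi_j(x_j^+)\ge m+\gamma\min\big(e,\ \beta(c_j-m)\big).$$

The following minimum principle is the central step. We say that row $r$ of $B$ *meets* a set of cells if $b_{r,i}>0$ for some $i$ in the set.

**Proposition 3.8:** *Consider a trajectory in $\mathcal A$ under either rule, and a closed set $\mathcal D$ of cells. Let $\ell(t)>0$ for $t\ge t_0$, and put $m_j(t)=\ell(t)(P'N(t))_j$. Suppose that, for all $j\in\mathcal D\cap\mathcal R$ and $t\ge t_0$:*

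*(i) $m_j(t_0)\le\varphi_j(x_j(t_0))$;*

*(ii) $\ell(t)(BN(t))_r\le\alpha$ for every row $r$ that meets $\mathcal D$, where $\alpha\le1$ is a constant;*

*(iii) $m_j(t+1)-m_j(t)\le\min\big(2c_j\ell(t),\ \gamma\beta(c_j-m_j(t))\big)$.*

*Then, for all $t\ge t_0$,*

$$y_i\ge\min(f_i,\ell N_i)\ \ (i\in\mathcal D),\qquad\varphi_j(x_j)\ge m_j\ \ (j\in\mathcal D\cap\mathcal R). \tag{3.8}$$

The sequence $\ell$ is used only in the analysis. Since $B$ contains the rows $y_i/c_i\le1$ and $\pi_j>0$, condition (ii) alone implies

$$\ell N_i\le\alpha c_i\ \ (i\in\mathcal D),\qquad m_j\le\alpha c_j\ \ (j\in\mathcal D\cap\mathcal R). \tag{3.9}$$

**Lemma 3.9:** *Under the counting rule, let $\mathcal D$ be closed and let $\ell(t)=\theta_1/(t+t_1)$, with $\theta_1\ge1$, satisfy (i) and (ii). Suppose that either $\theta_1=1$ and $\gamma\beta t_1\ge1$, or $\alpha<1$ and $\gamma\beta(1-\alpha)t_1\ge\theta_1$. Then (3.8) holds for $t\ge t_0$. For each $k\in\mathcal D\cap\mathcal E$, the sequence $\psi_k(t)=N_k(t)/(t+t_1)$ satisfies*

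$$\psi_k(t+1)\ge\min\left(\frac{A_k(t)}{t+t_1+1},\ \Big(1+\frac{\theta_1-1}{t+t_1+1}\Big)\psi_k(t)\right),\qquad t\ge t_0. \tag{3.10}$$

**Lemma 3.10:** *Consider either rule with $v(t)\equiv v^*$ positive and a UEP $x^*$. Let $1<\mu\le\theta$ and $\theta v^*\in\mathcal C$. Suppose that for every compact $K\subseteq X$ there is $T$ such that all trajectories with $x(0)\in K$ satisfy (3.2) for $t\ge T$. Then $x^*$ is RES on $X$.*

## 4. Proof of Main Results

### 4.1. Proof of Proposition 3.1

(a) The cells of a full cycle have zero supply, so they receive nothing. Each has a successor on the cycle, so it also sends nothing. The claim follows by induction.

(b) Let $Y(t)=t^{-1}\sum_{s<t}y(s)$. The entry components of $(I-P')Y(t)$ are $Y_k(t)$. By (2.1), its road components are $(x_j(0)-x_j(t))/t$, which tend to zero. Hence $Y(t)-GY_{\mathcal E}(t)\to0$. The claim follows from $BY(t)\le\mathbf 1$ and $tY_k(t)\le x_k(0)+A_k(t)$. ◁

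### 4.2. Proof of Proposition 3.8

Suppose that $\varphi_j(x_j(t))\ge m_j(t)$ for all $j\in\mathcal D\cap\mathcal R$. By (i), this holds at $t=t_0$.

Let $i\in\mathcal D$. Its successors belong to $\mathcal D\cap\mathcal R$, so the induction hypothesis and (ii) show that every ratio in (2.7) is at least $\ell(t)$. Hence $y_i\ge\min(f_i,\ell N_i)$ at time $t$.

For $j\in\mathcal D\cap\mathcal R$, inequality (3.7) gives

$$\ell N_j=m_j+\ell\pi_j\ge m_j+2c_j\ell/\gamma.$$

Apply Lemma 3.7 with $m=m_j(t)$ and $e=2c_j\ell(t)/\gamma$, and then use (iii):

$$\varphi_j(x_j(t+1))\ge m_j(t)+\min\big(2c_j\ell(t),\ \gamma\beta(c_j-m_j(t))\big)\ge m_j(t+1).$$

This closes the induction. ◁

### 4.3. Proof of Theorem 3.2

By (2.1) and (2.6),

$$N_k(t)+x_k(t)=N_k^0+x_k(0)+A_k(t)\qquad\text{for all }k\in\mathcal E. \tag{4.1}$$

*Step 1: the throughput exists.* Let $\mathcal D$ be the set of all cells, and take $t_0=n$ and $\theta_1=\alpha=1$. We have $BN(t)\le BN^0+t\mathbf 1$, and $\varphi_j(x_j(n))>0$ for all $j\in\mathcal R$ by Lemma 3.6. The hypotheses of Lemma 3.9 therefore hold for large $t_1$. Iterating (3.10) gives

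$$\psi_k(t)\ge\min\Big(\psi_k(s),\ \inf_{\tau\ge s}\frac{A_k(\tau)}{\tau+t_1+1}\Big)\qquad\text{for }t\ge s\ge n. \tag{4.2}$$

The infimum tends to $v_k^*$ as $s\to\infty$, and $\limsup\psi_k\le v_k^*$ by (4.1). Let $t\to\infty$, and then let $s\to\infty$ along a sequence realizing $\limsup\psi_k$. We obtain $\liminf\psi_k\ge\limsup\psi_k$. So $u_k=\lim\psi_k$ exists.

If $v_k^*>0$, then (4.2) for one large $s$ gives $u_k>0$. By (3.7), $N(t)/t\to Gu$. Therefore $m_j(t)\to(P'Gu)_j=(Gu)_j$ for $j\in\mathcal R$, and (3.8) yields the stated bound on $\varphi_j$. Proposition 3.1(b) gives $u\in\mathcal C$ and $u\le v^*$.

*Step 2: the throughput is maximal.* Suppose that $u_k<v_k^*$. Then $u_k>0$, and $x_k(t)\to\infty$ by (4.1). Let $\mathcal D$ consist of $k$ and all cells reachable from $k$. This set is closed. We claim that $(BGu)_r=1$ for some row $r$ that meets $\mathcal D$.

Suppose not. Since $N(t)/t\to Gu$, there are $\theta_1>1$ and $t_0\ge n$ such that $\theta_1^2(BN(t))_r\le t$ for all these rows and all $t\ge t_0$. For every $t_1>0$, the sequence $\ell(t)=\theta_1/(t+t_1)$ then satisfies (ii) with $\alpha=1/\theta_1$. By Lemma 3.6, the other hypotheses of Lemma 3.9 hold for large $t_1$. From (3.8) and (3.9),

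$$y_k(t)\ge\min\Big(x_k(t),\ \frac{\theta_1N_k(t)}{t+t_1}\Big)\ \longrightarrow\ \theta_1u_k>u_k.$$

This contradicts (3.1) and proves the claim.

For the row $r$ just found, $(BG)_{r,k}>0$. So no $\tilde u\ge u$ with $\tilde u_k>u_k$ belongs to $\mathcal C$. This holds for every $k$ with $u_k<v_k^*$, and hence $u$ is maximal. If $v^*\in\mathcal C$, the only maximal element is $v^*$. ◁

### 4.4. Proof of Theorem 3.3

Fix $\mu\in(1,\theta)$. Choose $\varepsilon>0$ so small that $\theta_1=\theta/(1+\varepsilon)^2$ satisfies $(1-2\varepsilon)\theta_1\ge\mu$. Put $\eta=\min(1,\theta_1-1)>0$ and

$$Q=\max\Big(\frac1{\Delta(x(0))},\ \max_{k\in\mathcal E}x_k(0),\ \sup_{k\in\mathcal E,\,t\ge0}\big(|A_k(t)-v_k^*t|-\varepsilon v_k^*t\big)\Big).$$

Then $1\le Q<\infty$ whenever $x(0)\in X$ and the arrivals have mean $v^*$. The constants $M_1,M_2,M_3$ below do not depend on the initial state, the arrivals or the uncertain quantities.

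**Claim:** *There is $M_3$ such that (3.2) holds for all $t\ge T:=\lceil M_3Q^{1+1/\eta}\rceil$.*

By (4.1), $N_k(t)\le N_k^0+2Q+(1+\varepsilon)v_k^*t$. Since all entries of $y^*$ are positive, (3.7) gives

$$N(t)\le(1+\varepsilon)(t+t_1)\,y^*,\qquad t_1=M_1Q,$$

for every sufficiently large $M_1$. As $By^*\le\theta^{-1}\mathbf 1$, the sequence $\ell(t)=\theta_1/(t+t_1)$ satisfies (ii) for all cells, with $\alpha=1/(1+\varepsilon)$.

We have $N_i(t)\le N_i^0+nc_i$ for $t\le n$. Hence Lemma 3.6 bounds $\varphi_j(x_j(n))$ below by a constant times $1/Q$, while $m_j(n)$ is at most a constant times $1/(M_1Q)$. After increasing $M_1$, Lemma 3.9 applies with $t_0=n$.

Next, $A_k(t)\ge(1-\varepsilon)v_k^*t-Q$. So the first term of the minimum in (3.10) is at least $(1-2\varepsilon)v_k^*$ for $t\ge t_2:=\lceil M_2Q\rceil$, with a suitable $M_2\ge n$. We iterate (3.10) from $t_2$, using $N_k(t_2)\ge N_k^0$ and the inequality $1+\eta/s\ge(1+1/s)^\eta$ for $s>0$. This gives

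$$\psi_k(t)\ge\min\left((1-2\varepsilon)v_k^*,\ \frac{N_k^0}{t_1+t_2}\Big(\frac{t+t_1+1}{t_2+t_1+1}\Big)^{\eta}\right),\qquad t\ge t_2.$$

For large $M_3$ and $t\ge T$, the minimum equals its first term. Then (3.7) gives $N(t)\ge(1-2\varepsilon)(t+t_1)y^*$, so $\ell N\ge\mu y^*$. Consequently $m_j\ge\mu(P'y^*)_j=\mu y_j^*$ for $j\in\mathcal R$. The Claim follows from (3.8).

(a) Since $\mu v_k^*\le c_k$, the Claim gives

$$x_k^+\le\max(0,x_k-\mu v_k^*)+v_k\qquad\text{for }t\ge T.$$

Comparison with (3.4) shows that $\max(0,x_k-z_k)$ is non-increasing for $t\ge T$. The mean arrival rate is below $\mu v_k^*$, so $x_k(t)\le\mu v_k^*$ for some $t\ge T$. At that time $x_k(t+1)\le v_k(t)\le z_k(t+1)$. Hence $x_k\le z_k$ from then on.

(b) Let $\bar v$ bound all arrivals. For $s\ge0$ and $t\ge1$, Hoeffding's inequality gives

$$\mathbb P\big(|A_k(t)-v_k^*t|>s+\varepsilon v_k^*t\big)\le2\exp\Big(-\frac{4\varepsilon v_k^*s+2(\varepsilon v_k^*)^2t}{\bar v^2}\Big).$$

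Summing over $t$ and $k$ shows that $Q$ has an exponential tail. Therefore $\mathbb ET<\infty$.

By the proof of (a), $\max(0,x_k(t)-z_k(t))$ is at most $x_k(0)+\bar vT$ for all $t$, and it tends to zero almost surely. Its expectation is thus bounded and tends to zero.

Kingman's bound [25] states the following. If $W(0)=0$ and $W^+=\max(0,W+U)$, where the increments $U$ are independent and identically distributed with negative mean, then $\mathbb EW(t)\le\operatorname{Var}U/(2|\mathbb EU|)$. Apply it to $W=\max(0,z_k-\mu v_k^*)$ and $U=v_k-\mu v_k^*$ to obtain

$$\mathbb Ez_k(t)\le v_k^*+\frac{\operatorname{Var}v_k(0)}{2(\mu-1)v_k^*}.$$

The road contents are bounded, so $\sup_t\mathbb E|x(t)|<\infty$. The trajectory does not depend on $\mu$, and letting $\mu\to\theta$ yields (3.5).

(c) For constant arrivals, $Q$ is bounded on compact subsets of $X$, because $\Delta$ is continuous. The Claim and Lemma 3.10 give the result. ◁

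### 4.5. Proof of Theorem 3.4

Choose $\lambda_0\in(0,1)$ such that

$$2\lambda_0B(GN^0_{\mathcal E}+\bar N)\le(\theta^{-2}-\theta^{-3})\mathbf 1,\qquad2\theta\lambda_0\le\gamma\beta(1-1/\theta). \tag{4.3}$$

Let $\lambda\le\lambda_0$. Since $y_k\le\theta v_k^*$, equation (3.6) gives

$$\lambda N_k(t)\le\lambda N_k^0+\theta v_k^*+(1-\lambda)^tc_k.$$

Combine this with (3.7), (4.3) and $By^*\le\theta^{-4}\mathbf 1$. There is $t_0\ge n$, the same for all trajectories, such that

$$\lambda BN(t)\le\theta^{-2}\mathbf 1\qquad\text{for }t\ge t_0. \tag{4.4}$$

We apply Proposition 3.8 to the set of all cells, with

$$\ell(t_0)=C_1\Delta(x(0)),\qquad\ell(t+1)=\min\big(\theta\lambda,\ (1+\lambda/2)\ell(t)\big).$$

The counters are bounded on $\mathcal A_\lambda$, so Lemma 3.6 gives (i) for a small constant $C_1\in(0,\theta\lambda]$. By (4.4), condition (ii) holds with $\alpha=1/\theta$, and $(P'N)_j\le N_j\le c_j/\lambda$. Since $N^+\le N+y$ and $(P'y)_j\le c_j$,

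$$m_j^+-m_j\le\ell\Big(c_j+\frac\lambda2\big((P'N)_j+c_j\big)\Big)\le2c_j\ell\le\gamma\beta(1-1/\theta)c_j\le\gamma\beta(c_j-m_j).$$

The last two steps use (4.3) and (3.9). Thus (iii) holds, and (3.8) follows.

After a time bounded by a constant times $1+\ln(1/\Delta(x(0)))$, we have $\ell=\theta\lambda$. Also $x_k(t)\ge v_k^*$ for $t\ge1$, so $f_k\ge v_k^*$. From then on, $\psi=\lambda N_k$ satisfies

$$\psi^+\ge F(\psi):=(1-\lambda)\psi+\lambda\min(v_k^*,\theta\psi).$$

The map $F$ is continuous and increasing, $F(v_k^*)=v_k^*$, and $F(\psi)>\psi$ on $(0,v_k^*)$. Its iterates starting from $\min(\lambda N_k^0,v_k^*)$ therefore tend to $v_k^*$. After a further fixed number of steps, $\lambda N_k\ge v_k^*/\sqrt\theta$ holds permanently for all $k\in\mathcal E$.

By (3.7), $\ell N\ge\sqrt\theta\,y^*$. Now (3.8) gives (3.2) with $\mu=\sqrt\theta$, and Lemma 3.10 gives the last assertion. ◁

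## 5. Illustrative Example

Consider a ring road made of cells 1 and 2, an on-ramp (cell 3) and an entry queue (cell 4). The non-zero turning rates are $p_{1,2}=p_{3,1}=p_{4,3}=1$ and $p_{2,1}=3/4$. All flow capacities equal 20, and $B$ has no other rows. Each road cell has

$$a=120,\qquad\delta=40,\qquad f(z)=\min(z/2,\,20),\qquad g(z)=\varphi(z)=\min\big(20,\,(120-z)/4\big).$$

The assumptions hold with $\gamma=\Gamma=1/4$ and $\beta=1$. The nominal ring flow is four times the demand, so $\mathcal C=[0,5]$. Write $h_j=120-x_j$.

*Inflow control alone.* Suppose that the merge divides the supply of cell 1 equally between two congested approaches. While $x_1,x_2,x_3\ge40$, the flows are $y_1=h_2/4$, $y_2=h_1/6$ and $y_3=h_1/8$. Hence

$$h_1^+=\tfrac34h_1+\tfrac14h_2,\qquad h_2^+=\tfrac16h_1+\tfrac34h_2.$$

The quantity $H=4h_1+5h_2$ satisfies $H^+\le\frac{23}{24}H$. If $H(0)<40$ and $x_3(0)>70$, the total outflow of the ramp is at most $\sum_tH(t)/32<30$. By induction, these equations hold at all times, however the inflow $y_4$ is controlled. The ring therefore tends to gridlock from an open subset of $X$. This is the mechanism described in [24].

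*Shares equal to the nominal flows.* If the ring receives exactly $3/4$ of the supply, then $y_2=h_1/4$. Every congested ring state with $h_1=h_2$ now persists for as long as the ramp stays congested. The ramp discharges only $h_1/16$ per step. This explains why (2.5) asks for a strict surplus.

*The counting rule.* Condition (2.5) requires a surplus of 280, and $N^0=(3160,3440,300,20)'$ meets it. Only the merge needs control. The priority of the ring there is

$$\frac{3N_2}{3N_2+4N_3}.$$

Lemma 3.5 gives $N_2>N_1>\frac34N_2+N_3$, so this priority always exceeds the critical value $3/4$. Unless both ring cells are initially full, Theorem 3.2 shows that the throughput is $\min(v^*,5)$. For every constant demand $v^*\in(0,5)$, Theorem 3.3 shows that the state converges exponentially to $(8v^*,8v^*,2v^*,v^*)'$.

## 6. Concluding Remarks

Under (H1)–(H3), finite storage and FIFO spillback cause no loss of capacity, even when the junctions act independently and do not know the demand. The full cycle identified in [1] is the only obstruction to recovery once merge priorities can be controlled.

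The results have three limitations. First, they concern fluid flows with constant turning rates and divisible green times. Random turning and indivisible signal phases, which appear in the unlimited-storage model of [10], are not covered. Second, a discontinuous capacity drop is handled only with a lowered capacity. Third, the bound on the transient in Section 4.4 is polynomial in $Q$, but its exponent grows at least like $1/(\theta-1)$ near capacity. It remains open whether a rule with bounded counters, or with no memory, can attain the exact capacity region in this model.

## Appendix

**Proof of Lemma 3.5:** The bound $N\ge N^0$ is preserved because $y\ge0$. For $\lambda>0$, the bound $N_k\le N_k^0+c_k/\lambda$ is preserved because $y_k\le c_k$. For $j\in\mathcal R$, the flows cancel when (2.1) and (3.6) are combined:

$$(\pi_j+x_j)^+=(1-\lambda)(\pi_j+x_j)+\lambda(\pi_j^0+x_j).$$

The right side is a convex combination of two points of $[\pi_j^0,\pi_j^0+a_j]$. This proves invariance.

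On $\mathcal A$, condition (2.5) gives $2c_j/\gamma\le\pi_j\le\pi_j^0+a_j$. Since $N=G(N_{\mathcal E}+\pi)$, the bounds (3.7) hold with $\bar N=G(\pi^0+a)$. ◁

**Proof of Lemma 3.6:** Put $h_j=a_j-x_j$ and $\Delta_0=\Delta(x(0))$. By (H3), $\min(c_j,\gamma h_j)\le\varphi_j(x_j)\le\Gamma h_j$. Hence

$$h_j^+\ge(1-\Gamma)h_j+y_j. \tag{A.1}$$

Let $F_0=\{j\in\mathcal R:h_j(0)\ge\Delta_0\}$. Obtain $F_{t+1}$ from $F_t$ by adding every road cell whose successors all lie in $F_t$. Every cycle meets $F_0$, so $\mathcal R\setminus F_0$ contains no cycle. It follows that $F_n=\mathcal R$.

We show by induction that $h_j(t)\ge C_0^t\Delta_0$ for $j\in F_t$ and $t\le n$, with a constant $C_0\in(0,1-\Gamma]$. Let $j\in F_{t+1}$. There are three cases.

* If $j\in F_t$, the bound at time $t+1$ follows from (A.1).
* If $x_j(t)\le\delta_j$, then $h_j(t+1)\ge(1-\Gamma)(a_j-\delta_j)$.
* Otherwise $f_j\ge\beta c_j$ by (2.4), and all successors of $j$ lie in $F_t$. Since $C_0^t\Delta_0\le1$, the bounds on $N(t)$ give $\min(f_j,\kappa_jN_j)\ge C_2C_0^t\Delta_0$, where $C_2>0$ depends only on the network, $N^0$ and $\Omega$. By (A.1), $h_j(t+1)\ge C_2C_0^t\Delta_0$.

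A sufficiently small $C_0$ covers all three cases. For $t\ge n$, (A.1) now gives $h_j(t)\ge C_0^n(1-\Gamma)^{t-n}\Delta_0$. The lemma follows from $\varphi_j(x_j)\ge\min(c_j,\gamma h_j)$. ◁

**Proof of Lemma 3.7:** We omit the index $j$. By (H3), the function $z+\varphi(z)$ is non-decreasing, and

$$\varphi(z)\ge\min(c,\ \varphi(\zeta)+\gamma s)\qquad\text{if }\zeta\in[\delta,a],\ s\ge0,\ 0\le z\le\zeta-s. \tag{A.2}$$

Suppose first that $y\ge m+e$. Let $\zeta\in[\delta,a]$ be the point with $\varphi(\zeta)=m$. Then $x\le\zeta$, and

$$x^+\le x+\varphi(x)-m-e\le\zeta+\varphi(\zeta)-m-e=\zeta-e.$$

By (A.2), $\varphi(x^+)\ge\min(c,m+\gamma e)$.

Suppose next that $y=f(d,x)$. If $x\le\delta$, then (H2) gives

$$x^+\le x-f(d,x)+c\le\delta-f(d,\delta)+c\le\delta,$$

so $\varphi(x^+)=c$. If $x>\delta$, then (2.4) gives $x^+\le x-\beta(c-\varphi(x))$. By (A.2) and $\gamma\beta\le1$,

$$\varphi(x^+)\ge\varphi(x)+\gamma\beta(c-\varphi(x))\ge m+\gamma\beta(c-m).$$

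Since $c\ge m+\gamma\beta(c-m)$, the claimed bound holds in every case. ◁

**Proof of Lemma 3.9:** From (2.6) and $(P'y)_j\le c_j$,

$$m_j(t+1)-m_j(t)=\frac{\theta_1(P'y(t))_j-m_j(t)}{t+t_1+1}\le\frac{\theta_1c_j-m_j(t)}{t+t_1+1}\le c_j\ell(t).$$

If $\theta_1=1$ and $\gamma\beta t_1\ge1$, the second fraction is at most $\gamma\beta(c_j-m_j(t))$, because $m_j\le c_j$ by (3.9). In the other case, (3.9) gives

$$c_j\ell(t)\le\gamma\beta(1-\alpha)c_j\le\gamma\beta(c_j-m_j(t)).$$

So (iii) holds, and Proposition 3.8 gives (3.8).

For $k\in\mathcal D\cap\mathcal E$, (3.8) and (3.9) imply $y_k\ge\min(x_k,\ell N_k)$. By (4.1),

$$N_k(t+1)\ge\min\big(A_k(t),\ (1+\ell(t))N_k(t)\big).$$

Dividing by $t+t_1+1$ gives (3.10). ◁

**Proof of Lemma 3.10:** Put $e=x-x^*$, $w=y-y^*$ and $\chi=(\mu-1)\min_iy_i^*$. We claim that, whenever (3.2) holds, $w_i$ has the sign of $e_i$ and

$$\min(L|e_i|,\chi)\le|w_i|\le|e_i|. \tag{A.3}$$

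For an entry queue, this follows from $\min(x_k,\mu v_k^*)\le y_k\le x_k$. For a road cell with $x_j\le\delta_j$, it follows from $\min(f_j,\mu y_j^*)\le y_j\le f_j$, together with (H2) and (3.3). If $x_j>\delta_j$, then $f_j\ge\varphi_j(x_j)\ge\mu y_j^*$, so $w_j\ge\chi$. In that case we also have $y_j\le c_j\le f_j(d,\delta_j)\le y_j^*+e_j$. This proves the claim.

Let $\xi=(I-P)^{-1}\mathbf 1\ge\mathbf 1$ and $V(x)=\sum_i\xi_i|x_i-x_i^*|$. Since $e^+=e-w+P'w$, the claim gives

$$|e_i^+|\le|e_i|-|w_i|+\sum_jp_{j,i}|w_j|.$$

Multiply by $\xi_i$, sum over $i$, and use $(I-P)\xi=\mathbf 1$. With $\sigma_0=L/(2\max_i\xi_i)$, we find that (3.2) implies

$$V(x^+)\le V(x)-\sum_i|w_i|\le V(x)-\min(\sigma_0V(x),\chi). \tag{A.4}$$

Let $V_0=\min\big(\chi,\min_{j\in\mathcal R}(\delta_j-x_j^*)\big)$. If $V(x)\le V_0$, then $x_j\le\delta_j$ for all $j\in\mathcal R$, and $f\le\mu y^*$. Hence $Bf\le\mathbf 1$ and $(P'f)_j\le\mu y_j^*\le c_j=\varphi_j(x_j)$. The rule then gives $y=f$, so (3.2) holds whatever the counters are. By (A.4), the set $\{V\le V_0\}$ is invariant, and $V(x^+)\le(1-\sigma_0)V(x)$ on it. This proves the required estimate when $V(x(0))\le V_0$.

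Now let $x(0)\in K$ with $V(x(0))>V_0$. Arrivals and flows are bounded, so up to time $T$ the function $V$ is bounded by a constant $V_1$ that depends only on $K$. After time $T$, (A.4) lowers $V$ by at least $\sigma_0V_0$ per step until $V\le V_0$. This happens by time $T_1=T+\lceil V_1/(\sigma_0V_0)\rceil$. Consequently

$$V(x(t))\le V_1(1-\sigma_0)^{t-T_1}\le\frac{V_1}{V_0}(1-\sigma_0)^{t-T_1}V(x(0))\qquad\text{for all }t\ge0.$$

Since $V(x)$ is a norm of $x-x^*$, Definition 1.1 holds with $\sigma=-\ln(1-\sigma_0)$. ◁
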